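\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\EOE}{\hfill$\triangle$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Optimal frame completions from a dictionary:\\ the square root law fails for complex frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
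\maketitle

\begin{abstract}
We study frame completions in which the new vectors must be taken from a given Parseval frame of $n$ vectors in dimension $d$, the dictionary. When no redundant vector may be added, the basic question is a hypothesis of Goreinov, Tyrtyshnikov and Zamarashkin (1997), stated for real matrices: some $d$ vectors of the dictionary should have lower frame bound at least $1/n$. We prove that for complex frames this law fails by a power of $n$. For $n=3^h$ we exhibit $(n+1)/2$ rows of the Fourier matrix whose columns form an equal norm Parseval frame in which all bases have the same spectrum. We compute their common lower frame bound, which is of order $n^{-\log_34}=n^{-1.26\ldots}$.

Two further results concern real frames. We prove a sharp length--width inequality for all real frames, which shows that the obstruction found in the complex case has no real counterpart. We also show that there are real Parseval frames in which every basis has mean square error of order at least $n^{3/2}$. The real hypothesis itself remains open.
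\end{abstract}

\tableofcontents

\section{Introduction}

A frame for $\C^d$ is a finite sequence of vectors that spans $\C^d$. Every vector can be recovered from its inner products with a frame, and the eigenvalues of the frame operator tell how well this recovery stands noise. The smallest eigenvalue, the lower frame bound, governs the worst case. The sum of the inverse eigenvalues is the mean square error (MSE).

Fickus, Mixon and Poteet \cite{FMP} asked for the best way of adding vectors of prescribed norms to a given sequence. Massey, Ruiz and Stojanoff \cite{MRS} answered this question completely. They constructed a completion whose spectrum is majorized by that of any other, so that one completion is optimal for the lower frame bound, for the MSE and for every convex potential. Another construction was given in \cite{FMaP}, and local minimizers were shown to be global in \cite{MRiS}.

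These results depend on the freedom to point the new vectors in any direction, and that freedom is often missing. A sensor is placed at one of finitely many sites, a function is sampled on a grid, a matrix is approximated by some of its own columns. The new vectors then come from a dictionary, which after a change of metric is a Parseval frame of $n$ vectors. If the number of selected vectors exceeds $d$ by a fixed proportion, a lower frame bound of the optimal order $d/n$ can still be attained \cite{BSS,AB}. The difficult case is that of exactly $d$ vectors, which is the one needed for interpolation and for cross approximation of matrices \cite{GTZ,DG}.

Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ} proved that some $d$ vectors always have lower frame bound at least $1/(d(n-d)+1)$. For real matrices they proposed that the true bound is $1/n$. Equivalently, every $n\times d$ matrix with orthonormal columns should have a $d\times d$ submatrix whose inverse has norm at most $\sqrt n$. Nesterenko supported this square root law numerically and found extremal examples built from series-parallel graphs \cite{N1,N3}. Sengupta and Pautov proved it for $d=2$ \cite{SP}. Over $\C$ the constant $1$ is known to be wrong for $d=2$, where $1/n$ has to be lowered to $(2-2/\sqrt3)/n$ at least \cite{N2}. But we know of no earlier example, real or complex, that departs from the order $1/n$.

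In this paper we show that over $\C$ the order itself is wrong. Let $n=3^h$, and keep the rows of the $n\times n$ Fourier matrix indexed by $0$ and by the integers whose last nonzero ternary digit is $1$. The columns of the resulting matrix form an equal norm Parseval frame for $\C^d$, with $d=(n+1)/2$. We prove that \emph{every} basis contained in this frame has lower frame bound between $\frac43\,n^{-\alpha}$ and $\frac32\,n^{-\alpha}$, where
\[
\alpha=\log_34=1.2618\ldots
\]
(Theorem \ref{main}). The failure extends to all $n\ge2d$, and it persists when about $d^{1/5}$ redundant vectors are allowed. It also gives a lower bound of order $n^{0.63}$ for the loss in approximating a matrix by its columns in the spectral norm.

We then turn to real frames. The complex example rests on two costs attached to a vector, whose product is $n^\alpha$. We prove that for real frames this product never exceeds $n$ (Theorem \ref{real}). For the MSE, on the other hand, the order $n$ fails over both fields: the best basis of a real Parseval frame can have MSE of order at least $n^{3/2}$ (Theorem \ref{mse}). We do not settle the real hypothesis of \cite{GTZ}, and we do not improve the general bound $1/(d(n-d)+1)$.

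Several ingredients come from other subjects. Our space of trigonometric polynomials is a finite version of the triadic analytic martingales (see \cite{Ja}). The cube roots of unity also give the span program of Reichardt and \v Spalek \cite{RS} for the majority of three, and its witness size $2$ is the factor that we iterate. The recursion for the eigenvalue is an instance of spectral decimation \cite{FS}. Building bad frames by gluing is suggested by the examples in \cite{N3}. Theorem \ref{real} is a quadratic relative of the length--width inequalities of Duffin \cite{Du} and Lehman \cite{Le}, and its proof uses Rockafellar's conformal decomposition \cite{Ro}.

Section \ref{prelim} fixes notation and lists the external results that we use. Section \ref{problem} states the problems and introduces the two costs. Section \ref{results} contains the main theorems and their consequences. The longer proofs are collected in Section \ref{proofs}.

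\section{Preliminaries}\label{prelim}

\subsection{General notations}

We write $\I_n=\{1,\dots,n\}$, and $\K$ stands for $\R$ or $\C$. Inner products are linear in the first variable, and $v\otimes v$ is the operator $\varphi\mapsto\ip\varphi v\,v$. For a matrix $M$, $\|M\|$ is the operator norm, $\|M\|_2$ is the Frobenius norm, and $M_J$ is the principal submatrix indexed by $J$. If $u$ is a function on a finite set, $\E u$ is its mean value.

\subsection{Basic framework of finite frames}

Let $\cV=\{v_i\}_{i\in\I_n}$ be a frame for $\K^d$, with analysis operator $T\varphi=(\ip\varphi{v_i})_{i\in\I_n}$. For $J\subseteq\I_n$ we put
\[
\cV_J=\{v_i\}_{i\in J},\qquad S_J=\sum_{i\in J}v_i\otimes v_i .
\]
The lower frame bound of $\cV_J$ is $\lmin(S_J)$. It is positive exactly when $\cV_J$ spans $\K^d$, and then the MSE of $\cV_J$ is $\tr S_J^{-1}$.

The frame $\cV$ is Parseval if $S_{\I_n}=I$. In this case $T$ is an isometry onto a subspace $\cH\subseteq\K^n$, the matrix $P=TT^*$ is the orthogonal projection onto $\cH$, and
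\begin{equation}\label{rayleigh}
\lmin(S_J)=\min_{0\ne u\in\cH}\ \frac{\sum_{i\in J}|u_i|^2}{\sum_{i\in\I_n}|u_i|^2}\ .
\end{equation}
Conversely, every subspace $\cH\subseteq\K^n$ arises in this way, from the projections of the canonical basis onto $\cH$. If $|J|=d<n$, then
\begin{equation}\label{naimark}
\lmin(S_J)=\lmin(P_J)=\lmin\big((I-P)_{J^c}\big).
\end{equation}
The second equality holds because the two square diagonal blocks of a unitary matrix have the same singular values below $1$.

\subsection{Gaussian matrices}\label{gauss}

The next two facts are needed only for Theorem \ref{mse}. In both, the entries of $G$ are independent real standard Gaussian variables.
\begin{enumerate}
\item (\cite[Theorem II.13]{DS}) If $G$ is $d\times n$ with $d\le n$, then with probability at least $1-2e^{-t^2/2}$ its $d$ singular values lie in $[\sqrt n-\sqrt d-t,\ \sqrt n+\sqrt d+t]$.
\item (\cite{Si}) If $G$ is $d\times d$, its singular values have the same joint law as those of the bidiagonal matrix $B$ with $B_{l,l}=a_l$ and $B_{l,l+1}=b_l$. Here all the $a_l,b_l$ are positive and independent, and $a_l^2$, $b_l^2$ are $\chi^2$ variables with $l$ degrees of freedom.
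\end{enumerate}

\section{Optimal completions from a dictionary}\label{problem}

\subsection{Presentation of the problem}

\begin{fed}
A \emph{dictionary} is a Parseval frame $\cV=\{v_i\}_{i\in\I_n}$ for $\K^d$. Given a subfamily $\cF_0=\cV_{J_0}$, a \emph{completion of $\cF_0$ from $\cV$} is a frame $\cV_J$ with $J\supseteq J_0$. It is \emph{minimal} if $|J|=d$, that is, if $\cV_J$ is a basis. For $d\le k\le n$ we set
\[
A(\cV,k)=\max_{|J|=k}\lmin(S_J),\qquad t_\K(d,n)=\sup_{\cV}\,A(\cV,d)^{-1/2},
\]
where the supremum runs over all dictionaries of $n$ vectors in $\K^d$. \EOE
\end{fed}

An initial family only restricts the choice of $J$, so an upper bound for $A(\cV,k)$ applies to the completions of every $\cF_0$.

The benchmark is the problem with free directions. The vectors of a dictionary have mean squared norm $d/n$. For $\cF_0=\varnothing$ and $d$ free vectors of that squared norm, the optimal completion is an orthogonal basis, with lower frame bound $d/n$ and MSE equal to $n$. With a dictionary, the following is known.

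\begin{teo}[\cite{GTZ}, see also \cite{AB}]\label{known}
If $J$ maximizes $\det S_J$ among the sets of size $d$, then
\[
\lmin(S_J)\ge\frac1{d(n-d)+1}\qquad\text{and}\qquad\tr S_J^{-1}\le d(n-d+1).
\]
\end{teo}

Thus $t_\K(d,n)\le\sqrt{d(n-d)+1}$, and the hypothesis of \cite{GTZ} reads $t_\R(d,n)\le\sqrt n$. For the dictionaries given by the edges of a weighted graph, the bases are the spanning trees and the MSE is the total stretch. In that case some basis has MSE $O(n\log n\log\log n)$ \cite{AN}.

\medskip\noindent{\bf Main problems:}
\begin{enumerate}
\item[P1.] Decide whether $t_\C(d,n)=O(\sqrt n)$.
\item[P2.] If not, decide whether the same obstruction can occur for real frames.
\item[P3.] Decide whether every dictionary has a basis with MSE of order $n$, up to logarithmic factors.
\end{enumerate}
We answer P1 and P3 in the negative. For P2, the next subsection isolates the obstruction, and Theorem \ref{real} excludes it over $\R$.

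\subsection{The length and the width of a vector}

\begin{fed}\label{lw}
Let $\cV=\{v_i\}_{i\in\I_n}$ be any frame for $\K^d$ and let $0\ne f\in\K^d$. The \emph{length} and the \emph{width} of $f$ are
\begin{align*}
L(f)&=\min\Big\{\|x\|^2:\ \sum_ix_iv_i=f,\ \ \cV_{\supp x}\text{ is linearly independent}\Big\},\\
W(f)&=\min\Big\{\|T\varphi\|^2:\ \ip\varphi f=1,\ \text{ the $v_i$ orthogonal to $\varphi$ span }\varphi^\perp\Big\}.
\end{align*}
Both minima are taken over finite nonempty sets. \EOE
\end{fed}

So $L(f)$ is the least cost of expanding $f$ in a basis taken from $\cV$. The number $W(f)$ is the least cost of the vector dual to $f$, when $f$ is completed to a basis by $d-1$ vectors of $\cV$. If both costs are large, then gluing two copies of $\cV$ along $f$ gives a dictionary with no good basis.

\begin{pro}\label{glue}
With the notation of Definition \ref{lw}, there is a dictionary $\cW$ of $2n$ vectors in $\K^{2d-1}$ such that
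\[
A(\cW,2d-1)\le\frac1{L(f)\,W(f)}\ .
\]
\end{pro}

\begin{proof}
Let $\cW$ correspond to the subspace
\[
\cH=\{(T\varphi,T\varphi'):\ \ip\varphi f=\ip{\varphi'}f\}\subseteq\K^{2n},
\]
which has dimension $2d-1$. Let $J=(J_1,J_2)$ index a basis in $\cW$. Restriction to $J$ maps $\cH$ onto $\K^J$, so $\cV_{J_1}$ and $\cV_{J_2}$ are linearly independent. By symmetry we may assume that $|J_1|=d$ and $|J_2|=d-1$.

Take $\varphi'\ne0$ orthogonal to $\cV_{J_2}$. If $\ip{\varphi'}f=0$, then $(0,T\varphi')\in\cH$ would vanish on $J$. Hence we may normalize $\ip{\varphi'}f=1$, and then $\|T\varphi'\|^2\ge W(f)$. Write $f=\sum_{i\in J_1}x_iv_i$, and define $\varphi$ by $\ip\varphi{v_i}=x_i/\|x\|^2$ for $i\in J_1$. Then $\ip\varphi f=1$, so $u=(T\varphi,T\varphi')\in\cH$. The squared norm of $u$ on $J$ is $1/\|x\|^2\le1/L(f)$, while $\|u\|^2\ge W(f)$. Now apply \eqref{rayleigh}.
\end{proof}

In particular, one real frame with $L(f)W(f)>2n$ would disprove the hypothesis of \cite{GTZ}.

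\section{The main results}\label{results}

\subsection{Complex dictionaries}

\begin{fed}[The triadic frame]\label{triadic}
For $h\ge0$ let $n=3^h$, and let
\[
\Lambda_h=\{0\}\cup\{s\in\I_{n-1}:\ \text{the last nonzero ternary digit of $s$ is }1\}.
\]
This set has $d_h=(3^h+1)/2$ elements. The \emph{triadic frame} is $\cV_h=\{v_x\}_{x\in\Z_n}$, where
\[
v_x=n^{-1/2}\big(e^{-2\pi isx/n}\big)_{s\in\Lambda_h}\in\C^{d_h}.
\]
The rows of the Fourier matrix are orthonormal, so $\cV_h$ is a Parseval frame. All its vectors have the same norm. \EOE
\end{fed}

The lower frame bounds will be expressed through the rational function
\begin{equation}\label{Phi}
\Phi(\tau)=\frac{\tau\,(2-3\tau)^2}{1-3\tau+3\tau^2}=4\tau-\frac{3\tau^3}{1-3\tau+3\tau^2}\ .
\end{equation}
With $s=3\tau(1-\tau)$ we have $\Phi'(\tau)=4-s^2/(1-s)^2$, which is positive on $[0,\frac13)$. Hence $\Phi$ is an increasing bijection from $[0,\frac13]$ onto $[0,1]$. We define
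\begin{equation}\label{Ah}
A_0=1,\qquad A_h\in(0,\tfrac13]\quad\text{by}\quad\Phi(A_h)=A_{h-1}\qquad(h\ge1).
\end{equation}
Recall that $\alpha=\log_34$.

\begin{teo}\label{main}
Let $h\ge1$ and $n=3^h$. The frame operators of all the bases contained in $\cV_h$ have the same spectrum. Their smallest eigenvalue is $A_h$, and
\[
\frac43\,n^{-\alpha}\ \le\ A_h\ \le\ \frac32\,n^{-\alpha}.
\]
\end{teo}

\begin{proof}
See Section \ref{proofmain}.
\end{proof}

\begin{rem}
The first case with $A_h<1/n$ is $n=9$, where $\Lambda_2=\{0,1,3,4,7\}$ and $A_2=0.0839\ldots$

As in \cite{MRS}, the optimal completions from $\cV_h$ do not depend on the convex potential. Here the reason is that all the minimal completions, of all the independent initial families, are equally bad. The singular subfamilies of $\cV_h$ play no role in the failure. Indeed, $A(\cV,d)$ is continuous in $\cV$, and the Parseval frames in which any $d$ vectors form a basis are dense. \EOE
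\end{rem}

\begin{rem}
Since $2d_h>n$, every $S_J$ with $|J|=d_h$ has the eigenvalue $1$. So every invertible square submatrix of the Fourier matrix with row set $\Lambda_h$ has condition number exactly $A_h^{-1/2}$, which is of order $n^{\alpha/2}=n^{0.63\ldots}$. In other words, every basis of characters for $\ell^2(\Lambda_h)$ is that badly conditioned. Subsets of finite abelian groups with no uniformly conditioned bases of characters were constructed in \cite{FMS}. \EOE
\end{rem}

Next we pass to arbitrary sizes and allow some redundant vectors.

\begin{cor}\label{general}
Let $n\ge2d$ and $d\le k<2d$. There is a dictionary $\cV$ of $n$ vectors in $\C^d$ such that
\[
A(\cV,k)\le15\,\frac dn\Big(\frac{k-d+1}d\Big)^{\alpha}.
\]
In particular, $t_\C(d,n)\ge\frac14\,\sqrt n\;d^{(\alpha-1)/2}\ge\frac14\,\sqrt n\;d^{\,0.13}$.
\end{cor}

\begin{proof}
Put $j=k-d+1\le d$, and let $h\ge0$ be maximal with $jd_h\le d$. Then $d<jd_{h+1}\le2j\,3^h$. Put $r=d-jd_h$ and $m=\lfloor n/2d\rfloor$, so that $m\ge n/4d$.

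In each of $j$ mutually orthogonal copies of $\C^{d_h}$, take the vectors of $m^{-1/2}\cV_h$, each repeated $m$ times. Add an orthonormal basis of the remaining $r$ dimensions. This uses $jm3^h+r\le2md\le n$ vectors, and we complete the list with zero vectors.

A spanning family of $k=d+j-1$ of these vectors contains exactly $d_h$ vectors from at least one of the $j$ copies. By Theorem \ref{main} (or trivially, if $h=0$), its lower frame bound is at most
\[
\frac{A_h}m\le\frac32\Big(\frac{2j}d\Big)^\alpha\frac{4d}n\le15\,\frac dn\Big(\frac jd\Big)^\alpha.\qedhere
\]
\end{proof}

This solves P1. The bound is still $o(1/n)$ when $k-d+1=o(d^{1-1/\alpha})$, and $1-1/\alpha>1/5$.

The quantity $t_\K(d,n)$ was introduced in \cite{GTZ} to control the approximation of a matrix by its own rows and columns. The next corollary shows that the loss is real for that problem too.

\begin{cor}
Let $n=3^h\ge3$ and $d=d_h$. There is a complex $n\times n$ matrix $M$ of norm $1$, at distance at most $\sqrt{3/2}\;n^{-\alpha/2}$ from a matrix of rank $d$, with the following property. If $\Pi$ is the orthogonal projection onto the span of any $d$ columns of $M$, then $\|M-\Pi M\|\ge1/\sqrt2$.
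\end{cor}

\begin{proof}
Let $P$ be the projection associated with $\cV_h$, and let $M=P+A_h^{1/2}(I-P)$. Then $\|M-P\|=A_h^{1/2}$. Let $J$ index the chosen columns. The Gram matrix of the remaining columns of $M-\Pi M$ is the Schur complement of $(M^2)_J$ in $M^2$, which is the inverse of $(M^{-2})_{J^c}$. By \eqref{naimark} and Theorem \ref{main},
\[
\|M-\Pi M\|^{-2}=\lmin\big((M^{-2})_{J^c}\big)\le1+A_h^{-1}\lmin\big((I-P)_{J^c}\big)\le2.\qedhere
\]
\end{proof}

\subsection{Real dictionaries}

The next result separates the two fields.

\begin{teo}\label{real}
\begin{enumerate}
\item For the triadic frame $\cV_h$ and the coordinate vector $f$ of the frequency $0$, we have $L(f)=W(f)=2^h$. Hence $L(f)W(f)=n^\alpha$.
\item For every frame of $n$ vectors in $\R^d$ and every $f\ne0$,
\[
L(f)\,W(f)\le n .
\]
\end{enumerate}
\end{teo}

\begin{proof}
See Sections \ref{proofmain} and \ref{proofreal}.
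\end{proof}

Equality holds in item 2 when $d=1$ and all the $v_i$ are equal to $f$. Item 1 and Proposition \ref{glue} give a second proof that the square root law fails over $\C$. Item 2 shows that Proposition \ref{glue} can never disprove the real hypothesis, which is our answer to P2. The last theorem solves P3 over both fields.

\begin{teo}\label{mse}
There is a constant $c>0$ with the following property. For every $d$ there is a dictionary of $n=2d$ vectors in $\R^d$ such that $\tr S_J^{-1}\ge c\,n^{3/2}$ for every basis $\cV_J$.
\end{teo}

\begin{proof}
See Section \ref{proofmse}.
\end{proof}

\begin{rem}
For $n=2d$, Theorem \ref{known} and the results above give
\[
c\,n^{\alpha}\le t_\C(d,n)^2\le n^2,
\]
and they place the worst value of the optimal MSE between $c\,n^{3/2}$ and $n^2$. The exact exponents remain open. Theorem \ref{mse} also shows that the real hypothesis, even up to logarithmic factors, cannot be proved by bounding $\|S_J^{-1}\|$ by $\tr S_J^{-1}$. \EOE
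\end{rem}

\section{Proofs of the technical results}\label{proofs}

\subsection{The triadic frame}\label{proofmain}

Let $\omega=e^{2\pi i/3}$ and $n=3^h$. The range of the analysis operator of $\cV_h$ is the space $\cH_h$ of functions on $\Z_n$ whose Fourier coefficients
\[
\hat u(s)=\E\big(u(x)\,e^{-2\pi isx/n}\big)
\]
vanish outside $\Lambda_h$. For $h\ge1$ we split $\Z_n$ into three \emph{branches}. For $j\in\{0,1,2\}$, a function $u$ on $\Z_n$ and a set $J\subseteq\Z_n$, we put
\[
u_j(y)=u(j+3y)\quad(y\in\Z_{n/3}),\qquad J_j=\{y\in\Z_{n/3}:\ j+3y\in J\}.
\]

\begin{lem}\label{branches}
Let $h\ge1$. Then $u\in\cH_h$ if and only if $u_0,u_1,u_2\in\cH_{h-1}$ and there are $z,b\in\C$ with
\begin{equation}\label{means}
\E u_j=z+b\,\omega^j\qquad(j=0,1,2).
\end{equation}
In this case $z=\E u$. Condition \eqref{means} is equivalent to $\sum_j\omega^j\,\E u_j=0$.
\end{lem}

\begin{proof}
For $0\le s<n/3$ and $l\in\{0,1,2\}$,
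\[
\hat u(s+ln/3)=\frac13\sum_{j=0}^2\omega^{-jl}\,e^{-2\pi isj/n}\,\hat u_j(s).
\]
If $s\ne0$, the three numbers $s+ln/3$ have the same last nonzero digit as $s$. So they all lie in $\Lambda_h$ if $s\in\Lambda_{h-1}$, and none of them does otherwise. In the second case, the three coefficients on the left vanish if and only if the three numbers $\hat u_j(s)$ do. For $s=0$ only $2n/3$ is missing from $\Lambda_h$, and $\hat u(2n/3)=\frac13\sum_j\omega^j\,\E u_j$. This sum vanishes exactly when the means have the form \eqref{means}.
\end{proof}

\begin{fed}
We assign a \emph{type} to certain subsets of $\Z_{3^h}$, by recursion on $h$. For $h=0$, the one-point set has type $1$ and the empty set has type $0$. For $h\ge1$ and $\varepsilon\in\{0,1\}$, a set $J$ has type $\varepsilon$ if $1+\varepsilon$ of the sets $J_0,J_1,J_2$ have type $1$ and the others have type $0$. \EOE
\end{fed}

Thus the type of $J$ is the majority of the types of its branches. We write
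\[
N(J)=\{u\in\cH_h:\ u|_J=0\}.
\]
The vectors of $\cV_h$ indexed by $J$ form a basis if and only if $|J|=d_h$ and $N(J)=\{0\}$.

\begin{lem}\label{types}
Let $J\subseteq\Z_{3^h}$ be such that $N(J)$ contains no nonzero function of mean zero. If $|J|=d_h$ and $N(J)=\{0\}$, then $J$ has type $1$. If $|J|=d_h-1$, then $J$ has type $0$.
\end{lem}

\begin{proof}
We use induction on $h$, the case $h=0$ being clear. By Lemma \ref{branches}, a function of mean zero in $N(J_j)$, extended by zero to the other two branches, is a function of mean zero in $N(J)$. So each $J_j$ satisfies the hypothesis of the lemma, and in particular $\dim N(J_j)\le1$.

Let $e$ be the number of indices $j$ with $N(J_j)\ne\{0\}$. For those indices $|J_j|\ge d_{h-1}-1$, and for the others $|J_j|\ge d_{h-1}$. Since $3d_{h-1}=d_h+1$,
\begin{equation}\label{count}
|J|\ge d_h+1-e .
\end{equation}
Lemma \ref{branches} imposes a single linear condition on the three branches, so $\dim N(J)\ge e-1$.

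In the first case we get $e\le1$. In the second case $\dim N(J)\le1$, so $e\le2$. Then \eqref{count} forces $e=1$ in the first case and $e=2$ in the second, with equality in all the bounds on the $|J_j|$. By the inductive hypothesis, $e$ branches have type $0$ and the others have type $1$.
\end{proof}

For $J\subseteq\Z_{3^h}$ and a real number $\tau$, consider the Hermitian form
\[
q_J(u)=\E\big((\mathbf 1_J-\tau)\,|u|^2\big),\qquad u\in\cH_h .
\]
By \eqref{rayleigh}, $\lmin(S_J)=\tau$ if and only if $q_J$ is positive semidefinite and singular.

\begin{lem}\label{decimation}
Let $\tau_0=\tau$ and $\tau_{l+1}=\Phi(\tau_l)$, and assume that $\tau_0,\dots,\tau_{h-1}\in[0,\frac13)$. There is $c_h>0$ such that, for every $J\subseteq\Z_{3^h}$ of type $\varepsilon$ and every $z\in\C$,
\[
\min\{q_J(u):\ u\in\cH_h,\ \E u=z\}=c_h\,(\varepsilon-\tau_h)\,|z|^2 .
\]
If $\tau=0$, then $c_h=2^{-h}$.
\end{lem}

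\begin{proof}
For $h=0$ take $c_0=1$. Let $h\ge1$, put $\sigma=\tau_{h-1}$, and let $\varepsilon_j$ be the type of $J_j$. We have $q_J(u)=\frac13\sum_jq_{J_j}(u_j)$. Fix $z$ and $b$ in \eqref{means} and minimize over each branch. By the inductive hypothesis the minimum is
\begin{equation}\label{reduced}
\frac{c_{h-1}}3\sum_{j=0}^2(\varepsilon_j-\sigma)\,|z+b\,\omega^j|^2
=\frac{c_{h-1}}3\Big(w\,\big(|z|^2+|b|^2\big)+2\operatorname{Re}(\eta\,\bar z\,b)\Big),
\end{equation}
where $w=1+\varepsilon-3\sigma$ and $\eta=\sum_j\varepsilon_j\omega^j$. One or two of the $\varepsilon_j$ are equal to $1$, so $|\eta|=1$.

Since $w>0$, the minimum of \eqref{reduced} over $b$ is $\frac13c_{h-1}(w-w^{-1})|z|^2$. The coefficient of $|z|^2$ is
\[
c_{h-1}\,\frac{(1-\sigma)(1-3\sigma)}{2-3\sigma}\quad\text{if }\varepsilon=1,
\qquad
-\,c_{h-1}\,\frac{\sigma\,(2-3\sigma)}{1-3\sigma}\quad\text{if }\varepsilon=0 .
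\]
In view of the identity $(1-\sigma)(1-3\sigma)^2+\sigma(2-3\sigma)^2=1-3\sigma+3\sigma^2$, both values are equal to $c_h(\varepsilon-\Phi(\sigma))$, with
\[
c_h=c_{h-1}\,\frac{1-3\sigma+3\sigma^2}{(1-3\sigma)(2-3\sigma)}\ .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $J$ index a basis. By Lemma \ref{types}, $J$ has type $1$.

\emph{The spectrum does not depend on $J$.} Let $\Gamma_h$ be the group of permutations of $\Z_{3^h}$ that leave $\cH_h$ invariant. By Lemma \ref{branches}, it contains the permutations that act on each branch by an element of $\Gamma_{h-1}$. It also contains the cyclic permutation of the three branches. By induction, $\Gamma_h$ acts transitively on the sets of each type. Hence the forms $u\mapsto\sum_{x\in J}|u(x)|^2$ on $\cH_h$, for $J$ of type $1$, are unitarily equivalent, and so are the operators $S_J$.

\emph{The smallest eigenvalue.} Take $\tau=A_h$, so that $\tau_l=A_{h-l}$. Then $\tau_{h-1}=A_1=\frac13$, and $\tau_l<\frac13$ for $l\le h-2$. So Lemma \ref{decimation} applies to the three branches, and \eqref{reduced} holds with $\sigma=\frac13$ and $w=1$. Its right side is then $\frac13c_{h-1}|z+\eta b|^2$. Therefore $q_J\ge0$, and $q_J$ vanishes at some function of mean $1$. This shows that $\lmin(S_J)=A_h$.

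\emph{The estimates.} For $\tau\in[0,\frac13]$ we have $1-3\tau+3\tau^2\ge\frac13$, and \eqref{Phi} gives
\[
3\tau\ \le\ 4\tau\big(1-\tfrac94\tau^2\big)\ \le\ \Phi(\tau)\ \le\ 4\tau .
\]
Since $A_1=\frac13$, it follows that $\frac43\,4^{-h}\le A_h\le3^{-h}$. Using the upper bound in the middle inequality, we get
\[
4^hA_h\le\frac43\prod_{l=2}^h\Big(1-\frac94\,9^{-l}\Big)^{-1}\le\frac43\cdot\frac{32}{31}<\frac32 .
\]
Finally, $4^{-h}=n^{-\alpha}$.
\end{proof}

\begin{proof}[\bf Proof of item 1 of Theorem \ref{real}]
For $\varphi\in\C^{d_h}$ put $u=\sqrt n\,T\varphi\in\cH_h$. Then $\ip\varphi f=\E u$ and $\ip{S_J\varphi}\varphi=\E(\mathbf 1_J|u|^2)$.

An independent subfamily extends to a basis. So $L(f)$ is the minimum, over the bases $J$, of the squared norm of the coefficients of $f$, which is
\[
\ip{S_J^{-1}f}f=\Big(\min\{\ip{S_J\varphi}\varphi:\ \ip\varphi f=1\}\Big)^{-1}.
\]
By Lemmas \ref{types} and \ref{decimation} with $\tau=0$, this equals $2^h$ for every basis.

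Now let $\varphi$ be as in the definition of $W(f)$. Let $J$ index $d_h-1$ independent vectors orthogonal to $\varphi$. Then $N(J)=\C u$ and $\E u=1$, so $J$ has type $0$ by Lemma \ref{types}. We claim that $\E|u|^2=2^h$ whenever $J$ has type $0$, $u\in N(J)$ and $\E u=1$. This is clear for $h=0$. For $h\ge1$, let $J_{j_0}$ be the branch of type $1$. By the proof of Theorem \ref{main}, a set of type $1$ has $N(J_{j_0})=\{0\}$, so $u_{j_0}=0$. By \eqref{means}, $\E u_j=1-\omega^{j-j_0}$, which has modulus $\sqrt3$ for $j\ne j_0$. By induction $\E|u|^2=\frac13\cdot2\cdot3\cdot2^{h-1}=2^h$. Hence $W(f)=2^h$.
\end{proof}

\subsection{The length--width inequality for real frames}\label{proofreal}

Fix a frame $\{v_i\}_{i\in\I_n}$ for $\R^d$ and $f\ne0$. Let $Y\subseteq\R^n$ be the range of $T$, and define a linear functional on $Y$ by $\ell(T\varphi)=\ip\varphi f$. Let $X_0$ be the finite set of vectors $x$ that occur in the definition of $L(f)$. Let $Y_0$ be the finite set of vectors $T\varphi$ that occur in the definition of $W(f)$. Then
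\begin{equation}\label{pairing}
\ip xy=\ell(y)\qquad(x\in X_0,\ y\in Y).
\end{equation}
For $u\in\R^n_{>0}$, linear programming duality gives
\begin{equation}\label{LP}
\max\{\ell(y):\ y\in Y,\ |y_i|\le u_i\text{ for all }i\}=\min_{x\in X_0}\ \sum_iu_i|x_i| .
\end{equation}
Indeed, the dual problem minimizes $\sum_iu_i|x_i|$ subject to $\sum_ix_iv_i=f$, and a minimizer of minimal support belongs to $X_0$.

For $y\in Y$ we define, with the convention $\max\varnothing=0$,
\begin{align*}
m_i(y)&=\max\{|x_i|:\ x\in X_0,\ \ x_jy_j>0\text{ for all }j\in\supp x\},\\
M_i(y)&=\max\{|x_i|:\ x\in X_0,\ \ x_jy_j\ge0\text{ for all }j\}.
\end{align*}
Then $m_i\le M_i\le K$ for some constant $K$. Since $X_0$ is finite, $m_i$ is lower semicontinuous and $M_i$ is upper semicontinuous.

\begin{lem}\label{fixed}
There is $y\in Y$ such that $\ell(y)\ge L(f)$ and $|y_i|\le M_i(y)$ for every $i$.
\end{lem}

\begin{proof}
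Fix $\delta\in(0,1)$, and let $O(u)$ be the set of maximizers in \eqref{LP}. On the compact convex set
\[
\{y\in Y:\ \|y\|_\infty\le K+1\}\times[\delta,K+1]^n
\]
consider the correspondence
\[
(y,u)\ \longmapsto\ O(u)\times\prod_{i\in\I_n}\big[m_i(y)+\delta,\ M_i(y)+\delta\big].
\]
Its values are nonempty and convex. Its graph is closed, because the right side of \eqref{LP} is continuous in $u$ and because of the semicontinuity of $m_i$ and $M_i$. By Kakutani's theorem it has a fixed point $(y,u)$. In particular $|y_i|\le u_i\le M_i(y)+\delta$.

Let $x\in X_0$ attain the minimum in \eqref{LP}. By \eqref{pairing}, $\sum_ix_iy_i=\ell(y)=\sum_iu_i|x_i|$. Since $|y_i|\le u_i$, we must have $x_iy_i=u_i|x_i|>0$ for every $i\in\supp x$. Therefore $u_i\ge m_i(y)\ge|x_i|$ for all $i$, and
\[
\ell(y)=\sum_iu_i|x_i|\ge\|x\|^2\ge L(f).
\]
Now let $\delta\to0$ along a sequence for which $y$ converges. The limit has the required properties, since $M_i$ is upper semicontinuous.
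\end{proof}

\begin{proof}[\bf Proof of item 2 of Theorem \ref{real}]
Take $y$ as in Lemma \ref{fixed}, and consider the polyhedron
\[
Q=\{y'\in Y:\ \ell(y')=1,\ \ y'_iy_i\ge0\text{ for all }i,\ \ \supp y'\subseteq\supp y\}.
\]
It contains $y/\ell(y)$ and it contains no line. A vertex $T\varphi$ of $Q$ is determined by the equation $\ip\varphi f=1$ and by its vanishing coordinates. So the $v_i$ orthogonal to $\varphi$ span $\varphi^\perp$, and the vertex belongs to $Y_0$.

Write $y/\ell(y)$ as a convex combination $\sum_r\theta_ry^r$ of vertices of $Q$, plus a recession direction of $Q$. In each coordinate, all these vectors have the sign of $y$ or vanish. Hence
\begin{equation}\label{conformal}
\sum_r\theta_r\,|y^r_i|\le\frac{|y_i|}{\ell(y)}\le\frac{M_i(y)}{L(f)}\qquad(i\in\I_n).
\end{equation}

Suppose that $x\in X_0$ satisfies $x_jy_j\ge0$ for all $j$. Then the numbers $x_jy^r_j$ are nonnegative, and by \eqref{pairing} their sum is $1$. So each of them is at most $1$, which shows that
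\[
M_i(y)\,|y_i^r|\le1\qquad\text{for all $i$ and $r$.}
\]
Together with \eqref{conformal}, this gives $\sum_r\theta_r|y_i^r|^2\le1/L(f)$ for every $i$. (If $M_i(y)=0$, then $y_i=0$ and the left side vanishes.) Summing over $i$, we conclude that
\[
W(f)\le\sum_r\theta_r\|y^r\|^2\le\frac n{L(f)}\ .\qedhere
\]
\end{proof}

\subsection{The mean square error}\label{proofmse}

For a Gaussian $d\times d$ matrix, $\|G^{-1}\|_2^2$ is typically of order $d$. We need to know that values much smaller than $\sqrt d$ are exponentially rare.

\begin{lem}\label{tail}
Let $d\ge1024$ and $m=\lfloor\sqrt d/32\rfloor$. For a real standard Gaussian $d\times d$ matrix $G$,
\[
\mathbb P\Big(\|G\|\le3\sqrt d\ \text{ and }\ \|G^{-1}\|_2^2<\frac m{36e}\Big)\le e^{-3d}.
\]
\end{lem}

\begin{proof}
The event depends only on the singular values, so we may replace $G$ by the bidiagonal matrix $B$ of Section \ref{gauss}. Put $Z_l=\log(b_l^2/a_l^2)$. For $i\le j$,
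\[
|(B^{-1})_{ij}|^2=a_j^{-2}\exp\Big(\sum_{l=i}^{j-1}Z_l\Big).
\]
Let $\mathcal P$ be the set of pairs $(i,j)$ with $3d/4<j\le d$ and $0\le j-i<m$. It has at least $dm/4$ elements. If $\|B\|\le3\sqrt d$, then $a_j^2\le9d$. The inequality between the arithmetic and geometric means, applied to the entries indexed by $\mathcal P$, then gives
\[
\|B^{-1}\|_2^2\ge\frac m{36}\exp\Big(\sum_l\gamma_lZ_l\Big),
\qquad
\gamma_l=\frac{\#\{(i,j)\in\mathcal P:\ i\le l<j\}}{|\mathcal P|}\ .
\]
Here $0\le\gamma_l\le2m/d$, and $\gamma_l=0$ unless $l>d/2$. It remains to show that $\mathbb P(\sum_l\gamma_lZ_l<-1)\le e^{-3d}$.

For $x\ge d/8$ we have $(\log\Gamma)''(x)\le x^{-1}+x^{-2}\le16/d$. So for $l>d/2$ and $0\le\theta\le d/8$, the expectation of $e^{-\theta Z_l}$ is
\[
\frac{\Gamma(l/2+\theta)\,\Gamma(l/2-\theta)}{\Gamma(l/2)^2}\le e^{16\theta^2/d}.
\]
We apply this with $\theta=4d\gamma_l\le8m\le d/8$. By independence and Markov's inequality,
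\[
\mathbb P\Big(\sum_l\gamma_lZ_l<-1\Big)\le\exp\big(-4d+1024\,m^2\big)\le e^{-3d}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mse}]
We always have $\tr S_J^{-1}\ge d$, so we may assume that $d$ is large. Let $G$ be a real standard Gaussian $d\times2d$ matrix, and let $G[J]$ be its submatrix with columns in $J$. There are at most $4^d$ sets $J$ of size $d$. By Section \ref{gauss} and Lemma \ref{tail}, with probability tending to $1$ the singular values of $G$ lie in $[\sqrt d/4,\,3\sqrt d]$, and $\|G[J]^{-1}\|_2^2\ge m/(36e)$ for all these $J$.

Fix such a $G$, and let $\cV$ consist of the columns of $(GG^*)^{-1/2}G$. This is a Parseval frame, and for every $J$ of size $d$,
\[
\tr S_J^{-1}=\big\|G[J]^{-1}(GG^*)^{1/2}\big\|_2^2\ \ge\ \frac d{16}\cdot\frac m{36e}\ \ge\ c\,n^{3/2}.\qedhere
\]
\end{proof}

\end{document}
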